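\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Morphisms of Markov--Hurwitz hypersurfaces]
{Automorphisms and dominant morphisms of Markov--Hurwitz hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism group of the affine variety
$x_1^2+\dots+x_n^2=x_1\cdots x_n+k$ for every $n\ge 3$. More generally, we find all isomorphisms
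between hypersurfaces of Markov type, in any dimension and over any field. In dimension at least
three we also find all dominant morphisms between them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Markov--Hurwitz equation}

\subsubsection{}
Let $n\ge 3$. The \emph{Markov--Hurwitz hypersurface} $V_k$ is the zero set of the polynomial
\begin{equation}\label{MH}
H_k=x_1^2+\dots+x_n^2-x_1\cdots x_n-k .
\end{equation}
Equations of this kind go back to A.\,Markov \cite{Ma} and A.\,Hurwitz \cite{Hu}. The polynomial
$H_k$ is preserved by permutations of the variables, by changes of an even number of signs, and
by the $n$ Vi\`ete involutions $x_i\mapsto \prod_{j\ne i}x_j-x_i$. One can ask in two ways whether
these transformations generate all symmetries.

\subsubsection{}
The first question concerns the polynomial. R.D.\,Horowitz \cite{Ho} for $n=3$, and H.\,Hu,
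S.P.\,Tan and Y.\,Zhang \cite{HTZ} for all $n$, proved that these transformations generate the group
of polynomial automorphisms of the ambient space preserving $H_k$. G.\,Cotti and
A.\,Varchenko \cite[Appendix A]{CV} obtained a version for endomorphisms of maximal rank.

\subsubsection{}
The second question concerns the variety: what is the group $\Aut(V_k)$? An automorphism of one
level set is not given as a map of the ambient space, and there is no a priori reason for it to
extend to the other level sets.

For surfaces the answer is the theorem of M.H.\,\`El'-Huti \cite{EH}; see also
\cite{CL, Pe}. D.\,Chunaev, A.\,Perepechko and D.\,Shunin \cite{CPS} recently computed the group for
all cubic surfaces of Markov type over an algebraically closed field of characteristic zero. These
works rest on the birational geometry of the triangle of lines at infinity, a two-dimensional tool.

For $n\ge4$ the expected answer is stated by A.\,Gamburd, M.\,Magee and R.\,Ronan
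\cite[Section 2.1]{GMR} with a reference to \cite{HTZ}. The theorem of \cite{HTZ}, however, answers
the first question only. To our knowledge the second question has remained open for every $n\ge 4$.
We answer it here. The expected answer is correct for $k\neq0$ and must be modified for $k=0$.

\begin{thm}\label{i:MH}
Over $\C$ we have
\[
\Aut(V_k)=\Gamma\rtimes(N_k\rtimes\mathfrak S_n),
\]
where $\Gamma\cong\Z_2*\dots*\Z_2$ is freely generated by the $n$ Vi\`ete involutions. If $k\ne0$, then
$N_k$ is the group of even sign changes. The group $N_0$ consists of the maps
$x_i\mapsto\lambda_ix_i$ with $\lambda_1^2=\dots=\lambda_n^2=\lambda_1\cdots\lambda_n\ne0$ and has order
$2^{n-1}(n-2)$. The varieties $V_k$ and $V_l$ are isomorphic if and only if $k^{n-2}=l^{n-2}$.
\end{thm}

For example, if $n=4$ and $\zeta^2=-1$, then $(\zeta x_1,\zeta x_2,\zeta x_3,-\zeta x_4)$ is an
automorphism of $V_0$ that lies outside the group of \cite{HTZ}.

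\subsection{Hypersurfaces of Markov type}

\subsubsection{}
Let $K$ be any field. A polynomial is \emph{multi-affine} if its degree in each variable is at most one.
We say that $F\in K[x_1,\dots,x_n]$, $n\ge3$, is \emph{of Markov type} if
\begin{equation}\label{F}
F=a_1x_1^2+\dots+a_nx_n^2+L(x_1,\dots,x_n),
\end{equation}
where $a_1,\dots,a_n\in K^\times$ and $L$ is a multi-affine polynomial containing $x_1\cdots x_n$
with a nonzero coefficient. Let $V_F$ be the hypersurface $F=0$. We make no assumption
on its singularities. The \emph{Vi\`ete involution} $\sigma_i$ changes only the $i$-th coordinate,
\begin{equation}\label{Vi}
\sigma_i\colon\ x_i\mapsto -x_i-a_i^{-1}\partial_iL .
\end{equation}
It preserves $F$. The \emph{Vi\`ete group} $\Gamma_F\subset\Aut(V_F)$ is generated by $\sigma_1,\dots,\sigma_n$.

Besides \eqref{MH}, this class contains the relative $SL_2$-character varieties of the four-holed
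sphere and the polynomials
\begin{equation}\label{S}
S_k=(x_1+\dots+x_n-k)^2-x_1\cdots x_n .
\end{equation}
For $n=4$, the equation $S_0=0$ is the equation of Markoff quads of Y.\,Huang and P.\,Norbury \cite{HN}.

\subsubsection{}
An \emph{elementary map} is a map of the affine space of the form
\begin{equation}\label{elem}
\alpha(x)=(\lambda_1x_{\pi(1)}+\nu_1,\ \dots,\ \lambda_nx_{\pi(n)}+\nu_n),
\qquad \pi\in\mathfrak S_n,\quad \lambda_i\in K^\times,\quad \nu_i\in K .
\end{equation}

\begin{thm}\label{i:iso}
Let $F,G$ be of Markov type over any field $K$. Every isomorphism $V_F\to V_G$ has a unique presentation
$\gamma\circ\alpha$, where $\gamma\in\Gamma_G$ and $\alpha$ is an elementary map with
$G\circ\alpha\in K^\times F$.
\end{thm}

See Section \ref{s:iso}. This is \`El'-Huti's theorem in all dimensions and all characteristics. It implies
the theorems of Horowitz and of Hu, Tan and Zhang; see Corollary \ref{c:amb}.

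\subsection{Dominant morphisms}

There are two evident dominant morphisms that are not invertible. In characteristic different
from two there is the \emph{squaring map}
\[
\Sq\colon V_{H_k}\to V_{S_k},\qquad (x_1,\dots,x_n)\mapsto(x_1^2,\dots,x_n^2).
\]
In characteristic $p>0$ there is the \emph{Frobenius map} $\Fr\colon V_F\to V_{F^{(p)}}$, $x_i\mapsto x_i^p$,
where $F^{(p)}$ is obtained by raising the coefficients of $F$ to the power $p$. In dimension at least
three these two maps account for everything.

\begin{thm}\label{i:dom}
Let $K$ be algebraically closed and let $\varphi\colon V_F\to V_G$ be a dominant morphism of hypersurfaces of
Markov type. Then $F$ and $G$ have the same number $n$ of variables. If $n\ge4$, then
\[
\varphi=\iota\circ\Fr^r\qquad\text{or}\qquad \varphi=\iota\circ\Sq\circ\,\iota'\circ\Fr^r,
\]
where $\iota,\iota'$ are isomorphisms and $r\ge0$. In characteristic zero $r=0$, and in characteristic two
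only the first form occurs.
\end{thm}

\begin{cor}\label{i:end}
If $n\ge4$, then every separable dominant endomorphism of $V_F$ is an automorphism.
\end{cor}

See Section \ref{s:dom}. The condition $n\ge 4$ cannot be dropped; see Remark \ref{r:Cayley}.
We do not classify the non-invertible morphisms between surfaces.

\subsection{Descent for degree functions}

Horowitz's argument lowers the degree of a polynomial map by Vi\`ete involutions, just as Markov's argument
lowers the height of an integer solution. It uses the fact that the degree of a product is the sum of
the degrees. On $V_F$ the total degree does not have this property.

We apply the descent instead to the non-negative multiplicative degree functions on the coordinate ring.
Such functions are a standard tool in the theory of locally nilpotent derivations; see \cite[Chapter 1]{Fr}.
We show that, up to the Vi\`ete group, the elements of degree zero always form the subalgebra generated
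by $n-2$ coordinates. For surfaces this corresponds to the description of fibrations in \cite[Section 4]{CPS}.
By intersecting these subalgebras we recover the individual coordinates from the abstract ring.

\subsection{Exposition of material}

In Section \ref{s:frames} we define frames and the tree that they label. In Section \ref{s:deg} we study
degree functions. In Section \ref{s:sep} we show that the variables in a morphism can be separated.
Theorems \ref{i:MH} and \ref{i:iso} are proved in Section \ref{s:iso}. Theorem \ref{i:dom} and
Corollary \ref{i:end} are proved in Section \ref{s:dom}.

\section{Frames}\label{s:frames}

\subsection{Coordinate ring}

Fix $F$ as in \eqref{F} and denote $A=A_F=K[x_1,\dots,x_n]/(F)$.

\begin{lem}\label{l:irr}
The polynomial $F$ is irreducible. For every $i$, the elements $x_j\in A$, $j\ne i$, are algebraically
independent, and $A$ is a free module over $K[x_j: j\neq i]$ with basis $1,x_i$.
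\end{lem}

\begin{proof}
The polynomial $F$ is quadratic in $x_i$ with constant leading coefficient. This gives the second statement.
It also shows that a nontrivial factorization has the form $F=a_1(x_1-r)(x_1-s)$ with
$r,s\in K[x_2,\dots,x_n]$. As a polynomial in $x_2$, the product $rs$ has degree two and constant leading
coefficient, while $r+s=-a_1^{-1}\partial_1L$ has degree at most one. Hence $r$ and $s$ are both linear in
$x_2$ with constant leading coefficients. Then $\partial_1\partial_2L$ is constant. This is false, since
$\partial_1\partial_2L$ contains the monomial $x_3\cdots x_n$.
\end{proof}

\subsection{Tree of frames}

Let $\T$ be the $n$-regular tree, with the edges at each vertex labeled by $1,\dots,n$ and with a chosen root.
Assign to the root the tuple $(x_1,\dots,x_n)\in A^n$. If a tuple $y$ is assigned to a vertex, assign to its
neighbor along the edge $i$ the tuple in which $y_i$ is replaced by
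\begin{equation}\label{sum}
y_i'=-y_i-a_i^{-1}(\partial_iL)(y).
\end{equation}
We call this involutive operation the \emph{mutation at $i$}, and we call the resulting tuples \emph{frames}.
Thus the frames are the tuples $(x_1\circ\gamma,\dots,x_n\circ\gamma)$ with $\gamma\in\Gamma_F$.

For a frame $y$, the assignment $x_i\mapsto y_i$ is an automorphism of $A$. In particular, $F(y)=0$, and
Lemma \ref{l:irr} holds for $y$ in place of $x$. The second Vi\`ete formula reads
\begin{equation}\label{prod}
a_i\,y_i\,y_i'=\sum_{j\ne i}a_jy_j^2+L(y_1,\dots,y_{i-1},0,y_{i+1},\dots,y_n).
\end{equation}
For $J\subset\{1,\dots,n\}$ we write $K[y_J]=K[y_j:j\in J]$ and denote its fraction field by $K(y_J)$.

\section{Degree functions}\label{s:deg}

\subsection{Definition}

A \emph{degree function} on $A$ is a map $\delta\colon A\setminus\{0\}\to\Z_{\ge0}$, extended by
$\delta(0)=-\infty$, which vanishes on $K^\times$ and satisfies
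\[
\delta(fg)=\delta(f)+\delta(g),\qquad \delta(f+g)\le\max(\delta(f),\delta(g)).
\]
The last inequality is an equality when $\delta(f)\ne\delta(g)$. We call $\delta$ \emph{nontrivial} if it takes a
positive value.

The elements of degree at most zero form the \emph{zero algebra} $A^\delta$. An element of
positive degree is transcendental over $A^\delta$. Every divisor in $A$ of a nonzero element of $A^\delta$
lies in $A^\delta$. The associated graded ring $\gr_\delta A$ is a domain whose part of degree zero is $A^\delta$.
We denote by $\bar f\in\gr_\delta A$ the leading form of $f\neq0$.

\subsection{Conic degrees}

Fix $i\ne j$ and put $B_{ij}=K[x_l: l\ne i,j]$. Write
\begin{equation}\label{conic}
F=Q+ux_i+vx_j+w,\qquad Q=a_ix_i^2+t\,x_ix_j+a_jx_j^2,
\end{equation}
where $t,u,v,w\in B_{ij}$. The polynomial $t=\partial_i\partial_jL$ contains the monomial $\prod_{l\ne i,j}x_l$.

\begin{lem}\label{l:conic}
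${}$
\begin{enumerate}
\item[(i)] Let $B$ be a polynomial ring over $K$, let $t\in B\setminus K$, and let $a,b\in K^\times$. Then $aX^2+tX+b$ is
irreducible over $\Frac B$. In particular, $Q$ is irreducible.
\item[(ii)] The filtration of $A$ by the total degree in $x_i,x_j$ defines a degree function $\delta_{ij}$ with
$\delta_{ij}(x_i)=\delta_{ij}(x_j)=1$, zero algebra $B_{ij}$, and graded ring $B_{ij}[x_i,x_j]/(Q)$.
\item[(iii)] The field $\Frac B_{ij}$ is algebraically closed in $\Frac A$.
\end{enumerate}
\end{lem}

\begin{proof}
A root in $\Frac B$ and its inverse would both be integral over $B$. The root would therefore be a unit of $B$, that is,
a constant. Then $t$ would be constant. This proves (i).

The ideal of leading forms of $(F)$ is $(Q)$, so the graded ring of the filtration is $B_{ij}[x_i,x_j]/(Q)$.
It is a domain by (i). This proves (ii).

The field $\Frac A$ is the function field of the conic \eqref{conic} over $\Frac B_{ij}$. In any characteristic,
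the projective closure of this conic is smooth if its half-discriminant
\[
4a_ia_jw+tuv-a_iv^2-a_ju^2-wt^2
\]
is nonzero. Take $l\ne i,j$. The term $wt^2$ has degree four in $x_l$, and the other terms have degree at most three.
Hence the projective conic is smooth, and so geometrically integral. This proves (iii).
\end{proof}

We call $\delta_{ij}$ a \emph{conic degree}. Every frame has its own conic degrees, and the lemma applies to them as well.

\subsection{Descent}

In this subsection and the next, $\delta$ is a nontrivial degree function on $A$. For a frame $y$ denote
\[
d_i=\delta(y_i),\qquad s=d_1+\dots+d_n,\qquad I=\{i: d_i>0\}.
\]
We call $y$ \emph{reduced} if $I=\{i,j\}$ for some $i\neq j$ and $d_i=d_j$. We call $m$ a \emph{peak} of $y$ if
$|I|\ge3$ and $d_m=\sum_{j\ne m}d_j$. A frame has at most one peak.

\begin{lem}\label{l:desc}
${}$
\begin{enumerate}
\item[(i)] Every frame either is reduced or has a peak.
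\item[(ii)] The mutation at a peak decreases $s$.
\item[(iii)] Assume that $y$ is reduced and $i\notin I$, or that $y$ has a peak different from $i$. Then $i$ is the peak
of the frame obtained by the mutation at $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of $y$ generate $A$, so $I$ is not empty. Hence the entries $y_l$, $l\notin I$, are algebraically independent.
Expand $L(y)$ as a polynomial in the $y_j$, $j\in I$. The coefficient $c$ of $\prod_{j\in I}y_j$ is a polynomial in the
$y_l$, $l\notin I$, which contains their product. So $c\ne0$ and $\delta(c)=0$. The other terms of the expansion have
smaller degree. The same reasoning applies to $\partial_iL$. We obtain
\begin{equation}\label{degL}
\delta(L(y))=s,\qquad \overline{L(y)}=c\prod_{j\in I}\bar y_j,\qquad \delta((\partial_iL)(y))=s-d_i .
\end{equation}

Let $d=\max_j d_j$. The equation $F(y)=0$ gives $s=\delta(\sum a_jy_j^2)\le 2d$. If the maximum is attained at least twice, then
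$y$ is reduced. If it is attained only at $m$, then $s=2d_m$. In that case $d_m$ is the sum of the other degrees, each of
which is smaller than $d_m$. Thus $m$ is a peak. This proves (i).

For a peak $i=m$, every term on the right-hand side of \eqref{prod} has degree less than $2d_m$. Hence $\delta(y_m')<d_m$.
This proves (ii).

Under the assumptions of (iii) we have $d_i<s-d_i$, and at least two of the degrees $d_j$, $j\ne i$, are positive.
By \eqref{sum} and \eqref{degL} we get $\delta(y_i')=s-d_i$. This proves (iii).
\end{proof}

\subsection{Zero algebras and their intersections}

\begin{prop}\label{p:zero}
Successive mutations at peaks transform any frame into a reduced frame. If $y$ is reduced and $I=\{i,j\}$, then
$A^\delta=K[y_l:l\ne i,j]$. In particular, $A^\delta$ has transcendence degree $n-2$, and $\Frac A^\delta$ is algebraically
closed in $\Frac A$.
\end{prop}

\begin{proof}
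The first statement follows from Lemma \ref{l:desc}, since $s$ is a positive integer. Let $y$ be reduced and let
$B=K[y_l:l\ne i,j]\subset A^\delta$. The element $y_i$ is transcendental over $A^\delta$, and $A$ has transcendence degree $n-1$.
Hence $A^\delta$ is algebraic over $B$. But $B$ is the zero algebra of a conic degree of $y$, so it contains every element of $A$
that is algebraic over it. Thus $A^\delta=B$. It remains to apply Lemma \ref{l:conic}(iii).
\end{proof}

\begin{prop}\label{p:indep}
For any frame $y$, any $n-1$ of the leading forms $\bar y_1,\dots,\bar y_n$ are algebraically independent over $K$.
\end{prop}

\begin{proof}
Let $\mathfrak p\subset K[Y_1,\dots,Y_n]$ be the prime ideal of relations among the $\bar y_j$. It suffices to show that some
$n-1$ of the $\bar y_j$ are independent and that $\mathfrak p$ contains an irreducible polynomial involving all $n$ variables.
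Indeed, that polynomial then generates $\mathfrak p$, and none of its nonzero multiples omits a variable. We use induction on $s$.

Let $y$ be reduced with $I=\{i,j\}$. The $n-2$ forms of degree zero are independent, and $\bar y_i$ is transcendental over them.
The part of highest degree of the equation $F(y)=0$ shows that $\mathfrak p$ contains the polynomial $Q(Y)$ of \eqref{conic}.
This polynomial is irreducible and involves all variables.

Let $y$ have a peak $m$. The entries $y_j$, $j\ne m$, also belong to a frame with smaller $s$. So their leading forms are
independent by induction. By \eqref{degL}, the part of highest degree of $F(y)=0$, divided by $\bar y_m$, is
\[
a_m\bar y_m+c\prod_{j\in I\setminus\{m\}}\bar y_j=0 .
\]
This relation is irreducible, because it is linear in $\bar y_m$ with constant leading coefficient. It involves all variables,
because $c$ involves all $y_l$ with $l\notin I$.
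\end{proof}

\begin{cor}\label{c:int}
Let $y$ be a frame, let $|J|\le n-1$, and let $J_0=\{j\in J:\delta(y_j)=0\}$. Then
\[
K[y_J]\cap A^\delta=K[y_{J_0}],\qquad K(y_J)\cap\Frac A^\delta=K(y_{J_0}).
\]
\end{cor}

\begin{proof}
By Proposition \ref{p:indep}, the restriction of $\delta$ to $K[y_J]$ is the weighted degree with weights $d_j$.
This gives the first equality.

Let $f/g=b'/b$, where $f,g\in K[y_J]$ are nonzero and coprime, and $b,b'\in A^\delta$. Then $fb=gb'$. The ring $A$ is free over $K[y_J]$ by
Lemma \ref{l:irr}. Expanding $b$ and $b'$ in a basis, we see that $g$ divides every coordinate of $b$. So $g$ divides $b$ in $A$.
Hence $\delta(g)=0$, and then $\delta(f)=0$. By the first equality, $f,g\in K[y_{J_0}]$.
\end{proof}

\subsection{Subtrees}

\begin{lem}\label{l:path}
Let $y,z$ be the frames at the beginning and at the end of a path in $\T$ of positive length without backtracking.
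Let $i$ be the label of the first edge. Then no entry of $z$ lies in $K[y_i]$.
\end{lem}

\begin{proof}
Let $\delta$ be a conic degree of $y$ for a pair of indices different from $i$. By Lemma \ref{l:desc}(iii) and induction,
after each step of the path the index just mutated is the peak. Hence each entry of $z$ either has positive degree or
equals $y_j$ for some $j\ne i$. In the first case it is not in $K[y_i]\subset A^\delta$. In the second case it is
algebraically independent of $y_i$.
\end{proof}

\begin{cor}\label{c:free}
A nonempty reduced word in $\sigma_1,\dots,\sigma_n$ does not act on $V_F$ as an elementary map. In particular,
$\Gamma_F$ is the free product of $n$ groups of order two. \qed
\end{cor}

For a subalgebra $R\subset A$, let $\T_R$ be the set of vertices whose frame has an entry $y_i$ with $K[y_i]=R$.

\begin{cor}\label{c:conv}
If $\T_R$ is not empty, then it is the set of vertices of a subtree.
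\end{cor}

\begin{proof}
Walk along the geodesic from one vertex of $\T_R$ to another. By Lemma \ref{l:path}, applied to the remaining part of the geodesic,
no step can mutate the entry that generates $R$.
\end{proof}

\section{Separation of variables}\label{s:sep}

\subsection{Restriction of conic degrees}

Let $F,G$ be of Markov type and let $\varphi\colon V_F\to V_G$ be a dominant morphism. We identify $A_G$ with a subalgebra of $A_F$ by means of $\varphi^*$.
From now on $x_i$, $B_{ij}$, $\delta_{ij}$ refer to $A_F$, while frames $y$ and the tree $\T$ refer to $A_G$.

\begin{lem}\label{l:nontriv}
The restriction of $\delta_{ij}$ to $A_G$ is nontrivial.
\end{lem}

\begin{proof}
Otherwise $A_G$ lies in the polynomial ring $B_{ij}$. The total degree on $B_{ij}$ then restricts to a nontrivial degree
function on $A_G$ with zero algebra $K$. This contradicts Proposition \ref{p:zero}.
\end{proof}

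\subsection{Separation theorem}

\begin{thm}\label{t:sep}
Let $F$ and $G$ have the same number $n$ of variables. Assume that $n\ge4$ or that $\varphi$ is an isomorphism. Then,
after a renumbering of the variables of $G$, there is a frame $y$ of $A_G$ such that
\[
A_G\cap K[x_l]=K[y_l],\qquad l=1,\dots,n .
\]
\end{thm}

\begin{proof}
Denote $C_{ij}=A_G\cap B_{ij}$ and $R_l=A_G\cap K[x_l]$. By Lemma \ref{l:nontriv}, the algebra $C_{ij}$ is the zero algebra of a nontrivial
degree function on $A_G$. By Corollary \ref{c:int} applied to $A_F$, the algebra $K[x_l]$ is the intersection of the $B_{ij}$
over all pairs $\{i,j\}$ not containing $l$. Hence $R_l$ is the intersection of the corresponding $C_{ij}$.

\smallskip
\emph{Step 1. For every pair $\{i,j\}$, the sets $\T_{R_l}$, $l\ne i,j$, have a common vertex.}

By Proposition \ref{p:zero} we have $C_{ij}=K[y_J]$ for a frame $y$ and a set $J$ of $n-2$ indices. Fix $l\ne i,j$.
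Repeated use of Corollary \ref{c:int} gives a subset $J_l\subset J$ such that
\[
R_l=K[y_{J_l}],\qquad \bigcap_{\{i',j'\}\not\ni l}\Frac C_{i'j'}=K(y_{J_l}).
\]
We must show that $|J_l|=1$. Since $R_l\subset K[x_l]$, we have $|J_l|\le1$.

Let $l\notin\{i',j'\}$. The algebras $C_{i'j'}\subset B_{i'j'}$ both have transcendence degree $n-2$, so $x_l$ is algebraic over
$\Frac C_{i'j'}$. Let $P$ be the monic minimal polynomial of $x_l$ over $\Frac A_G$. It divides the minimal polynomial over
$\Frac C_{i'j'}$, so its coefficients are algebraic over $\Frac C_{i'j'}$. By Proposition \ref{p:zero} they lie in
$\Frac C_{i'j'}$. This holds for all such pairs, so the coefficients of $P$ lie in $K(y_{J_l})$. Since $x_l$ is transcendental over $K$,
the set $J_l$ is not empty.

\smallskip
\emph{Step 2. The case $n\ge4$.}

Any two indices $l,l'$ lie outside some pair $\{i,j\}$. By Step 1 and Corollary \ref{c:conv}, the sets
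$\T_{R_1},\dots,\T_{R_n}$ are pairwise intersecting subtrees. Finitely many pairwise intersecting subtrees of a tree have a
common vertex (the Helly property). The frame at that vertex contains a generator of each $R_l$. These $n$ entries are distinct,
because $K[x_l]\cap K[x_{l'}]=K$ for $l\ne l'$.

\smallskip
\emph{Step 3. The case $n=3$ and $A_G=A_F$.}

By Step 1 we may assume that $K[y_3]=K[x_3]$ for some frame $y$. Then $\delta_{23}(y_3)=1$. The degree at a peak is at least two,
so the descent for $\delta_{23}$ never changes $y_3$. We may therefore assume that $y$ is reduced for $\delta_{23}$.
By Proposition \ref{p:zero}, one of its other entries, say $y_1$, generates $K[x_1]$.

Now $\delta_{13}(y_1)=\delta_{13}(y_3)=1$. So the descent for $\delta_{13}$ changes only $y_2$, and it ends at a frame with $K[y_2]=K[x_2]$.
\end{proof}

\section{Isomorphisms}\label{s:iso}

\subsection{Proof of Theorem \ref{i:iso}}

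Let $\varphi\colon V_F\to V_G$ be an isomorphism. Take the frame $y$ of Theorem \ref{t:sep}. Each of its entries generates one of the
algebras $K[x_l]$, so it is a polynomial of degree one in $x_l$. This means that $\gamma^{-1}\circ\varphi$ is the restriction of an
elementary map $\alpha$ for some $\gamma\in\Gamma_G$.

The nonzero polynomial $G\circ\alpha$ is divisible by $F$. Both polynomials have degree two in every variable, so their ratio is a
constant.

If $\gamma\circ\alpha=\gamma'\circ\alpha'$ on $V_F$, then $\gamma=\gamma'$ by Corollary \ref{c:free}. It follows that $\alpha=\alpha'$, since
$F$ divides no nonzero polynomial of degree at most one. \qed

\subsection{Automorphism group}

Let $\Aff(F)$ be the group of elementary maps $\alpha$ with $F\circ\alpha\in K^\times F$.

\begin{cor}\label{c:aut}
The group $\Aff(F)$ is finite, and $\Aut(V_F)=\Gamma_F\rtimes\Aff(F)$.
\end{cor}

\begin{proof}
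The involution $\sigma_i$ is the only nontrivial automorphism of $V_F$ that preserves all $x_j$, $j\ne i$. So conjugation by $\Aff(F)$ permutes the
$\sigma_i$, and the decomposition follows from Theorem \ref{i:iso}.

Let $\alpha$ be as in \eqref{elem}, with $F\circ\alpha=cF$. Comparing the coefficients of the squares and of $x_1\cdots x_n$, we get
\begin{equation}\label{coef}
a_i\lambda_i^2=c\,a_{\pi(i)},\qquad \lambda_1\cdots\lambda_n=c,\qquad\text{and hence}\qquad c^{n-2}=1 .
\end{equation}
This leaves finitely many choices for $\pi$, $c$ and the $\lambda_i$. The coefficient of $\prod_{j\ne i}x_{\pi(j)}$ then determines $\nu_i$.
\end{proof}

\subsection{Proof of Theorem \ref{i:MH}}

By Theorem \ref{i:iso} and Corollaries \ref{c:free} and \ref{c:aut}, it remains to find the elementary maps with $H_l\circ\alpha=cH_k$.
Neither $H_k$ nor $H_l$ contains a product of exactly $n-1$ distinct variables. Hence all $\nu_i$ vanish, and the condition becomes
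\[
\lambda_1^2=\dots=\lambda_n^2=\lambda_1\cdots\lambda_n=c,\qquad l=ck .
\]
It implies $c^{n-2}=1$. Conversely, let $c^{n-2}=1$. Then any product of $n$ square roots of $c$ equals $\pm c$, and it equals $c$ for exactly
$2^{n-1}$ choices of the roots. Thus $V_k\cong V_l$ if and only if $l=ck$ for such a $c$, that is, if and only if $k^{n-2}=l^{n-2}$.

If $k=l\ne0$, then $c=1$ and we obtain the even sign changes. If $k=l=0$, then all $n-2$ values of $c$ occur. \qed

\subsection{Automorphisms of the ambient space}

\begin{cor}\label{c:amb}
The group of polynomial automorphisms of the affine space that preserve a polynomial $F$ of Markov type is generated by the Vi\`ete involutions
and by the elementary maps that preserve $F$.
\end{cor}

\begin{proof}
Let $\tau$ be a new variable. Such an automorphism induces an automorphism of the generic level set $V_{F-\tau}$ over $K(\tau)$, and it is determined by the
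induced map. By Theorem \ref{i:iso}, the induced map is $\gamma\circ\alpha$, where $\alpha$ is elementary over $K(\tau)$ and
$(F-\tau)\circ\alpha=c\,(F-\tau)$. The equations \eqref{coef} and the equations for the $\nu_i$ do not involve $\tau$. So $c,\lambda_i,\nu_i$ are algebraic over $K$
and therefore lie in $K$. The coefficient of $\tau$ gives $c=1$.
\end{proof}

\section{Dominant morphisms}\label{s:dom}

In Sections \ref{ss:eig}--\ref{ss:proof} the field $K$ is algebraically closed. Rescaling the variables, we assume that all squares enter $F$ and $G$
with coefficient one. We denote the multi-affine parts by $L_F$ and $L_G$. As before, a dominant morphism $\varphi$ gives an inclusion $A_G\subset A_F$.

\subsection{Slopes at infinity}\label{ss:eig}

Fix a pair of variables of $F$, say $x_1,x_2$, and put $B=B_{12}$. Let $y$ be a frame of $A_G$ that is reduced for the restriction of $\delta_{12}$.
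Number its entries so that $y_1,y_2$ have positive degree. Then
\[
t=\partial_1\partial_2L_F,\qquad t'=(\partial_1\partial_2L_G)(y)
\]
are nonconstant elements of $B$. In the fraction field of $\gr_{\delta_{12}}A_F$ consider the \emph{slopes}
\[
\xi=-\bar x_1/\bar x_2,\qquad \eta=-\bar y_1/\bar y_2 .
\]
The parts of highest degree of the equations $F(x)=0$ and $G(y)=0$ give
\begin{equation}\label{slopes}
\xi+\xi^{-1}=t,\qquad \eta+\eta^{-1}=t' .
\end{equation}
The elements $\bar y_1,\bar y_2$ are forms of the same degree in $\bar x_1,\bar x_2$ with coefficients in $B$. Hence $\eta$ lies in the field $M=(\Frac B)(\xi)$.
By Lemma \ref{l:conic}(i), neither $\xi$ nor $\eta$ lies in $\Frac B$. Since $\xi\ne\xi^{-1}$, the field $M$ is a quadratic Galois extension of $\Frac B$. Its
nontrivial automorphism acts by
\begin{equation}\label{conj}
\xi\mapsto\xi^{-1},\qquad \eta\mapsto\eta^{-1}.
\end{equation}

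\begin{lem}\label{l:alg}
The element $t$ is algebraic over $K(t')$, and hence over $\Frac A_G$.
\end{lem}

\begin{proof}
The negative of the total degree is a valuation on $\Frac B$. Extend it to a valuation $v$ on $M$ with rational values. By \eqref{slopes},
both $v(\xi)$ and $v(\eta)$ are nonzero. Choose nonzero integers $a,b$ such that $\omega=\xi^a\eta^b$ satisfies $v(\omega)=0$.

The element $\omega+\omega^{-1}$ is integral over $B$ by \eqref{slopes}, and it lies in $\Frac B$ by \eqref{conj}. So it is a polynomial.
Its degree is at most zero, so it is constant. Thus $\omega\in K$, and $\xi$ is algebraic over $K(\eta)$. The lemma now follows from \eqref{slopes}.
\end{proof}

\subsection{Equality of dimensions}

\begin{prop}\label{p:dim}
If there is a dominant morphism $V_F\to V_G$, then $F$ and $G$ have the same number of variables.
\end{prop}

\begin{proof}
Let $F$ have $n$ variables. By Lemma \ref{l:alg}, applied to the pairs $\{i,n\}$, the $n-1$ polynomials
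\[
\partial_i\partial_nL_F\in K[x_1,\dots,x_{n-1}],\qquad i=1,\dots,n-1,
\]
are algebraic over $\Frac A_G$. Their homogeneous parts of highest degree are nonzero multiples of the monomials $x_1\cdots x_{n-1}/x_i$.
The exponent vectors of these monomials are linearly independent, since $n\ge3$. So the polynomials are algebraically independent.
Hence $\dim V_G\ge n-1=\dim V_F$. The opposite inequality holds because the morphism is dominant.
\end{proof}

\subsection{Proof of Theorem \ref{i:dom}}\label{ss:proof}

The first statement is Proposition \ref{p:dim}. Let $n\ge4$. By Theorem \ref{t:sep}, after composing $\varphi$ with an isomorphism we may assume that
\[
\varphi(x)=(y_1,\dots,y_n),\qquad y_i=P_i(x_i),
\]
where the $P_i$ are nonconstant polynomials in one variable.

\subsubsection{}
For the degree function $\delta_{ij}$, exactly two entries of $y$ have positive degree. By Lemma \ref{l:desc}(i) the frame $y$ is reduced, so
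$\deg P_i=\deg P_j$. Denote this common degree by $m$. If $m=1$, then $\varphi$ is an isomorphism. Assume that $m\ge2$.

For the pair $\{1,2\}$ we have $\eta=\rho\,\xi^m$ with $\rho\in K^\times$, and \eqref{conj} gives $\rho^2=1$. Let $D_m$ be the Dickson polynomial,
defined by $D_m(z+z^{-1})=z^m+z^{-m}$. It has the form $D_m(X)=X^m-mX^{m-2}+\cdots$. By \eqref{slopes} we have $t'=\pm D_m(t)$.
Since $L_F$ and $L_G$ are multi-affine, this identity in $K[x_3,\dots,x_n]$ can be written as
\begin{equation}\label{Dick}
D_m(gx_3+h)=g'P_3(x_3)+h',\qquad g,h,g',h'\in K[x_4,\dots,x_n],
\end{equation}
where $t=gx_3+h$. The polynomial $g$ contains $x_4\cdots x_n$, so it is not constant. Comparing degrees in $x_3$ gives $g'\ne0$.
There is a similar identity for every ordered triple of distinct indices in place of $1,2,3$.

\subsubsection{}
Assume that the characteristic $p$ is positive and divides $m$. Then $D_m=(D_{m/p})^p$. Differentiating \eqref{Dick} with respect to $x_3$, we get
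$dP_3/dx_3=0$. In the same way, $P_i\in K[x_i^p]$ for all $i$.

The map $\Fr^*$ identifies $A_{F^{(p)}}$ with the subalgebra of $A_F$ generated by the $x_i^p$. Hence $\varphi=\varphi_1\circ\Fr$, where
$\varphi_1\colon V_{F^{(p)}}\to V_G$ is a dominant morphism of the same shape with $m/p$ in place of $m$. By induction, it remains to treat the case
in which $m\ge2$ and $m\neq 0$ in $K$.

\subsubsection{}
In that case, translate the variables $x_i$ so that no $P_i$ has a term of degree $m-1$. The coefficient of $x_3^{m-1}$ in \eqref{Dick} gives
$mg^{m-1}h=0$. So $h=0$.

If $m\ge3$, then the coefficients of $x_3^m$ and $x_3^{m-2}$ show that $g^m$ and $-mg^{m-2}$ are both constant multiples of $g'$. Then $g$ is constant,
which is a contradiction. Hence $m=2$, and the characteristic is not two.

\subsubsection{}
The equality $h=0$ says that every monomial of $L_F$ divisible by $x_1x_2$ is divisible by $x_3$. This holds for all triples of indices. Therefore
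\[
F=\sum_i x_i^2+\sum_i b_ix_i-k-e\,x_1\cdots x_n,\qquad e\ne0 .
\]
After multiplying all variables by a common constant and rescaling $F$, we may assume that $e=1$. After an elementary change of the variables of $G$, we may
assume that $P_i=x_i^2$. The coefficients of the squares in $G$ are now arbitrary nonzero constants.

The polynomial $G(x_1^2,\dots,x_n^2)$ is divisible by $F$ and is invariant under all sign changes. So it is divisible by every polynomial obtained
from $F$ by sign changes. These polynomials are irreducible and monic of degree two in $x_1$. Since $G(x_1^2,\dots,x_n^2)$ has degree four in $x_1$,
there are at most two of them.

Let $F_i$ be obtained from $F$ by changing the sign of $x_i$. If $b_i\ne0$ and $j\ne i$, then $F,F_i,F_j$ are pairwise distinct. Hence all $b_i$ vanish and $F=H_k$.
Comparing the degrees in each variable, we find that $G(x_1^2,\dots,x_n^2)$ is a constant multiple of
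\[
F\,F_1=\Big(\sum_ix_i^2-k\Big)^2-x_1^2\cdots x_n^2=S_k(x_1^2,\dots,x_n^2).
\]
Thus $V_G=V_{S_k}$ and $\varphi=\Sq$. Theorem \ref{i:dom} is proved. \qed

\subsection{Proof of Corollary \ref{i:end}}

We may assume that $K$ is algebraically closed. For a separable morphism we have $r=0$ in Theorem \ref{i:dom}. So it suffices to show that
$V_{H_k}$ and $V_{S_k}$ are not isomorphic when $n\ge 4$ and the characteristic is not two.

If they were, then $S_k\circ\alpha=cH_k$ for an elementary map $\alpha$, by Theorem \ref{i:iso}. Neither $S_k$ nor $H_k$ has terms of degree $n-1\ge3$,
so all $\nu_i$ vanish. But then $S_k\circ\alpha$ contains the monomial $x_1x_2$, while $H_k$ does not. \qed

\begin{rem}\label{r:Cayley}
For $n=3$ the corollary is false. The Cayley cubic $V_4$ is parametrized by
$(z+z^{-1},\,w+w^{-1},\,zw+z^{-1}w^{-1})$, and so it has the classical endomorphisms $x_i\mapsto D_m(x_i)$ for all $m\ge1$.
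In this case the coefficient $g$ in \eqref{Dick} is constant.
\end{rem}

\end{document}
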